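\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\CK}{\mathcal K}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CW}{\mathcal W}
\newcommand{\CG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Stationary solutions for amorphous thin-film growth\\ in infinite volume}
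\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stochastic equation of amorphous thin-film growth on the real line,
for a class of noises containing space-time white noise. Stationary solutions with
finite mean square slope exist if and only if the coefficient $\nu$ of the
second-order term is positive. In that case we construct them for every tilt, with
stretched exponential moments that are uniform in the size of the domain. Their
height increments agree with those of the linear equation up to an error that is
bounded in mean square. For $\nu=0$ and trace class noise, we construct periodic
stationary solutions with roughness exponent between $2/3$ and $4/3$.
\end{abstract}

\section{Introduction}

This paper determines when the stationary solutions of
\begin{equation}\label{e:u}
 \pa_t u=-\pa_x^4u+\nu\pa_x^2u-\pa_x^2(\pa_xu)^2+\xi,\qquad \nu\in\R,
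\end{equation}
survive the passage from a circle of length $L$ to the real line. The Gaussian noise
$\xi$ is white in time and homogeneous in space.

The unknown $u$ is the height of a growing amorphous film \cite{Ra}. For $\nu=0$,
\eqref{e:u} is also the model of molecular beam epitaxy due to Villain \cite{Vi} and
to Lai and Das Sarma \cite{LD}. On a circle, the linear part is stable when
$\nu>-(2\pi/L)^2$. Since $L$ will be large, we speak of the \emph{stable case} if
$\nu>0$, the \emph{marginal case} if $\nu=0$, and the \emph{unstable case} if $\nu<0$.

\begin{remark}
Already for the linear equation, the stationary height on $\R$ wanders like a
Brownian motion in $x$. Stationarity therefore refers to the slope $w=\pa_xu$,
which solves
\begin{equation}\label{e:w}
 \pa_tw=Aw-\pa_x^3(w^2)+\pa_x\xi,\qquad A=-\pa_x^4+\nu\pa_x^2 .
\end{equation}
\end{remark}

Bl\"omker and Hairer \cite{BH} constructed stationary solutions on bounded intervals
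from a logarithmic moment bound for the spectral Galerkin approximations. Es-Sarhir
and Stannat \cite{ES} improved this to polynomial moments. Bl\"omker, Flandoli and
Romito \cite{BFR} constructed Markov selections and showed, in the absence of the
instability, that each has a unique invariant measure. These works concern a fixed
interval. On the line, the deterministic equation has been studied for data of finite
energy \cite{BOS}, for small critical data \cite{BR}, and near a parabola \cite{Le}.
We know of no earlier construction of stationary solutions of \eqref{e:w} on the
line. Such solutions are known for the stochastic Burgers equation \cite{BL,DGR},
which has a comparison principle and a Cole--Hopf transform. Neither tool is
available here.

We prove that \eqref{e:w} has a stationary solution on $\R$ with finite mean square
slope exactly in the stable case. In that case the solutions of \cite{BH} remain tight
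as $L\to\infty$. We also construct stationary solutions of any tilt, and solutions of
the Cauchy problem with non-decaying data, whose local norms have stretched exponential
moments uniformly in time, space and $L$. In the other two cases, the mean square slope
of every stationary solution diverges with $L$, and we give a lower bound on the rate.
Finally, for $\nu=0$ and trace class noise, we find stationary solutions whose width
lies between $L^{2/3}$ and $L^{4/3}$. The linear equation has width of order $L^{3/2}$,
so the nonlinearity changes the roughness exponent. The value predicted in
\cite{Vi,LD} is $1$, to which Janssen \cite{Ja} proposed a small correction.

The central estimate is a pathwise local bound, proved by induction from large scales
to small ones. This scheme comes from large-scale regularity theory in homogenization
\cite{AL,AS}. As in \cite{CKN}, and in its adaptation to \eqref{e:u} in \cite{OR}, the
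induction combines the local energy balance with a cubic quantity. We split the linear
solution according to its size. Global splittings of this kind are used in
\cite{FG,ES}, and space-dependent ones in \cite{GH}. The non-existence proofs compare
the noise in a large box with the flux that has to balance it, in the spirit of
\cite{EK}. The exponent $4/3$ comes from a variant of the exponential Lyapunov
functional of \cite{SW,Wi}.

Some questions remain open. We do not prove uniqueness, and for $\nu\le0$ we do not
exclude stationary solutions with infinite mean square slope. For $\nu=0$ we do not
determine the roughness exponent, and our bounds on it do not cover space-time white
noise. All the other results do cover that noise.

Section~\ref{s:not} contains the statements. In Section~\ref{s:proof} we derive the
results for $\nu>0$ from two a priori estimates, which are proved in
Section~\ref{s:stable}. Section~\ref{s:unstable} treats $\nu\le0$, and
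Section~\ref{s:tech} collects three technical lemmas.

\section{Notation and formulation of the main results}\label{s:not}

Let $L\in[1,\infty]$. Functions on the circle are regarded as $L$-periodic functions
on $\R$, and $L=\infty$ stands for the line. Put
$\hat\phi(k)=\int e^{-ikx}\phi(x)\,dx$ and
\[
 \mu_L=\frac1L\sum_{k\in(2\pi/L)\Z\setminus\{0\}}\delta_k,\qquad
 \mu_\infty=\frac{dk}{2\pi}.
\]
If $F\ge0$ is even and non-increasing on $(0,\infty)$, and if $0<R\le L/(8\pi)$, then
\begin{equation}\label{e:mu}
 \int F\,d\mu_L\le\int F\,d\mu_\infty,\qquad
 \mu_L\Bigl(\Bigl[\frac1{2R},\frac1R\Bigr]\Bigr)\ge\frac1{8\pi R}.
\end{equation}

\begin{assumption}
The noise $\xi=\pa_tW$ is centred Gaussian with
\[
 \E\scal{\xi,\Phi}^2=\iint\alpha(k)^2|\hat\Phi(t,k)|^2\,\mu_L(dk)\,dt,
\]
where $\alpha$ is even, continuous, positive, bounded and independent of $L$.
\end{assumption}

Space-time white noise corresponds to $\alpha\equiv1$. Constants $c,C>0$ may depend on
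$\nu$, on $\alpha$, and on the tilt $m$ or the norm of the initial datum $w_0$ below.
They never depend on $L$.

We fix a smooth even probability density $\eta$ supported in $[-1,1]$ and set
$\eta_r=r^{-1}\eta(\cdot/r)$. We write $*$ for convolution in $x$ and $\star$ for
convolution in $(t,x)$. The kernel $K_t$ of $e^{tA}$ has Fourier transform
$e^{-t\lambda(k)}$, where $\lambda(k)=k^4+\nu k^2$. H\"older norms include the
supremum norm and refer to the Euclidean distance.

\begin{definition}\label{d:sol}
A \emph{stationary solution} is a random element $w$ of $L^2_\loc(\R^2)$,
$L$-periodic in $x$ if $L<\infty$, with the following properties.
\begin{itemize}
\item[(i)] The distribution $\Xi(w)=\pa_tw-Aw+\pa_x^3(w^2)$ has the law of $\pa_x\xi$.
\item[(ii)] For every $s$, the restriction of $\Xi(w)$ to $\{t>s\}$ is independent of
the restriction of $w$ to $\{t<s\}$.
\item[(iii)] The law of $w$ is invariant under translations in $t$ and $x$.
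\end{itemize}
We then write $\Xi(w)=\pa_x\xi$. The \emph{mean square slope} is
$S=\E\int_{[0,1]^2}w^2$.
\end{definition}

By (i), $w$ has a version in $C(\R,H^{-4}_\loc)$. This is the regularity class of
\cite{BH}, written for the slope. Suppose that $S<\infty$. Then
$\E|\scal{w(t),\phi}|\le\sqrt S\|\phi\|_{L^1}$ and
$\E|\scal{w(t)^2,\phi}|\le S\|\phi\|_{L^1}$ for every $t$. Approximating by compactly
supported test functions, we get
\begin{equation}\label{e:weak}
\begin{split}
 \scal{w(t),\psi_t}-\scal{w(s),\psi_s}
 ={}&\int_s^t\Bigl(\scal{w,(\pa_r+A)\psi_r}+\scal{w^2,\pa_x^3\psi_r}\Bigr)dr\\
 &-\int_s^t\scal{\pa_x\psi_r,dW(r)}
\end{split}
\end{equation}
for every $C^1$ curve $\psi$ of Schwartz functions. The choice $\psi_r=K_{t-r}*\phi$
shows that $w$ is a mild solution.

By the mean ergodic theorem, $\scal{w(t),\eta_R}$ converges in mean square as
$R\to\infty$. By \eqref{e:weak} the limit $\bar m$ does not depend on $t$. We call it
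the \emph{tilt}. If $L<\infty$ and $\bar m=0$, the height $u$ is the primitive of $w$
with zero mean, and its \emph{width} is
$\CW=\bigl(L^{-1}\E\int_0^Lu^2\,dx\bigr)^{1/2}$.

We recall the result of \cite{BH} for $L<\infty$ and $\nu>-(2\pi/L)^2$. Let $\Pi_N$ be
the projection onto the wave numbers $|k|\le2\pi N/L$. On functions of zero mean, the
equation
\begin{equation}\label{e:gal}
 \pa_tu_N=Au_N-\Pi_N\pa_x^2(\pa_xu_N)^2+\Pi_N\xi
\end{equation}
has a unique invariant measure $\CQ_N$, and the family $\{\CQ_N\}$ is tight in
$L^2(0,L)$. Each accumulation point $\CQ$ is the one-time law of a stationary mild
solution of \eqref{e:u}. This solution is a limit in law, in
$C(\R,H^{-3})\cap L^2_\loc(\R,H^1)$, of stationary solutions of \eqref{e:gal}.
Properties (ii) and (iii) pass to the limit, so its slope satisfies
Definition~\ref{d:sol}. We call such a slope a \emph{Galerkin solution}.

Finally, put $\kappa=10^{-4}$, an exponent which is far from optimal, and
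\[
 \|w\|_{t,x}=\|w\|_{L^3((t-1,t)\times(x-1,x+1))}
 +\esssup_{t-1<s<t}\|w(s)\|_{H^{-1}(x-1,x+1)} .
\]
This quantity is lower semicontinuous on $L^2_\loc(\R^2)$.

\begin{theorem}\label{t:main}
Equation \eqref{e:w} has a stationary solution on $\R$ with $S<\infty$ if and only if
$\nu>0$. More precisely:
\begin{itemize}
\item[(a)] Let $\nu>0$. For every $m\in\R$ and $L\in[1,\infty]$ there is a stationary
solution of tilt $m$ with
\begin{equation}\label{e:exp}
 \E\exp\bigl(\|w\|_{t,x}^\kappa\bigr)\le C .
\end{equation}
\item[(b)] Let $\nu>0$. All Galerkin solutions, for all $L\in[1,\infty)$, satisfy
$S\le C$. Their laws are tight in $L^2_\loc(\R^2)$, and every accumulation point as
$L\to\infty$ is a stationary solution on $\R$.
\item[(c)] Let $\nu\le0$. There is $L_0$ such that, for $L\in[L_0,\infty]$, every
stationary solution satisfies
\[
 S\ge c\,(\log L)^{2/3}\quad\text{if }\nu=0,\qquad
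 S\ge c\,L^{1/2}\quad\text{if }\nu<0 .
\]
\end{itemize}
\end{theorem}

The bound \eqref{e:exp} does not rely on stationarity.

\begin{theorem}\label{t:cauchy}
Let $\nu>0$ and $L\in[1,\infty]$. Let $w_0\in C^{1/2}(\R)$ be bounded, and $L$-periodic
if $L<\infty$. Then there is a process $w\in C([0,\infty),H^{-4}_\loc)$ with
$w(0)=w_0$ which satisfies \textup{(i)} and \textup{(ii)} on $\{t>0\}$ and obeys
\eqref{e:exp} for all $t\ge1$ and $x\in\R$.
\end{theorem}

For $\nu>0$, let $\zeta(t)=\int_{-\infty}^t\pa_xe^{(t-s)A}\,dW(s)$ be the stationary
slope of the linear equation. It governs all stationary solutions on large scales.

\begin{theorem}\label{t:gauss}
Let $\nu>0$ and $L\in[1,\infty]$, and let $w$ be any stationary solution with
$S<\infty$. Put $D(x)=\int_0^x(w-\bar m-\zeta)(0,y)\,dy$. Then
\[
 \E|D(x)|\le CS\log(2+|x|).
\]
If $w$ satisfies \eqref{e:exp}, then $\sup_x\E D(x)^2\le C$.
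\end{theorem}

\begin{corollary}\label{c:EW}
Let $\nu>0$. For every stationary solution on $\R$ with $S<\infty$, the process
$x\mapsto R^{-1/2}\int_0^{Rx}(w(0,y)-\bar m)\,dy$ converges as $R\to\infty$, in
finite-dimensional distributions, to a Brownian motion of variance
$\alpha(0)^2/(2\nu)$. For space-time white noise, the periodic solutions of
Theorem~\ref{t:main}\textup{(a)} with $m=0$ have width
\[
 \CW=\sqrt{L/(24\nu)}+O(1).
\]
\end{corollary}

Our last result concerns the marginal case.

\begin{theorem}\label{t:marg}
Let $\nu=0$, and assume that $\alpha(k)\le C(1+|k|)^{-\varrho}$ for some
$\varrho>1/2$. For all large $L<\infty$ there is a stationary solution of tilt $0$ with
\[
 S\le CL^{2/3},\qquad cL^{2/3}\le\CW\le CL^{4/3}.
\]
\end{theorem}

\section{Proof of the main result}\label{s:proof}

Part (c) of Theorem~\ref{t:main} is proved in Section~\ref{s:unstable}. Parts (a) and
(b) rest on the next two estimates, whose proofs are given in Section~\ref{s:stable}.
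The first is deterministic. For a function $\zeta$ on $(-\infty,0]\times\R$, put
\[
 \Lambda_R=[-R^2,0]\times[-R,R],\qquad
 [\zeta]=\sup_{R\ge1}R^{-\kappa}\|\zeta\|_{C^{1/10}(\Lambda_R)} .
\]

\begin{theorem}\label{t:path}
Let $\nu>0$, $t_0<0$, and let $\zeta$ be any function with $[\zeta]<\infty$. Let
$g\in C^1(\R)$ be bounded, with $g(0)=0$ and $|g'(r)|\le2|r|$. Suppose that
$w=\zeta+\pa_xq$, where $q=0$ for $t\le t_0$ and
\[
 q(t)=-\int_{t_0}^t\pa_x^2K_{t-s}*g(w(s))\,ds,\qquad t_0\le t\le0 .
\]
Then $\|w\|_{0,0}^\kappa\le C(1+[\zeta])$, with $C$ depending only on $\nu$.
\end{theorem}

\begin{proposition}\label{p:gal}
Let $\nu>0$ and $L<\infty$, and let $\CQ$ be an accumulation point of $\{\CQ_N\}$. For
$0<|h|\le1$, the functional
\[
 F_h(u)=\frac1L\int_0^L\Bigl(u_x(y)^2+\frac{|u_x(y+h)-u_x(y)|^2}{|h|}\Bigr)dy
\]
satisfies $\int F_h\,d\CQ\le C$.
\end{proposition}

All our limits are taken with the following lemma, which holds for every $\nu$.

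\begin{lemma}\label{l:comp}
Let either $L_n=L$ for all $n$, or $L_n\to L=\infty$. Let $\xi_n$ be the noise of
period $L_n$, possibly restricted to the wave numbers $|k|\le n$. Suppose that the
$L_n$-periodic random fields $w_n\in L^2_\loc(\R^2)$ satisfy
\[
 \pa_tw_n=Aw_n-\pa_x^3g_n(w_n)+\pa_x^2e_n+\pa_x\xi_n\qquad\text{on }\{t>-n\},
\]
and that, at each time $s>-n$, the future of $\xi_n$ is independent of the past of
$w_n$. Assume that $|g_n(r)|\le r^2$ and $g_n(r)\to r^2$ locally uniformly, and that
$e_n\to0$ in $L^1_\loc$ in probability. Assume also that, for every bounded rectangle
$\Gamma$,
\begin{itemize}
\item[(1)] $\|w_n\|_{L^2(\Gamma)}$ is bounded in probability;
\item[(2)] $\|w_n-\eta_\eps*w_n\|_{L^2(\Gamma)}\to0$ in probability as $\eps\to0$,
uniformly in $n$.
\end{itemize}
Then the laws of $w_n$ are tight in $L^2_\loc(\R^2)$, and every accumulation point
satisfies \textup{(i)} and \textup{(ii)} of Definition~\ref{d:sol}.
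\end{lemma}

\begin{proof}
Write $\xi_n=\pa_tW_n$ with $W_n(0)=0$, and fix $\eps,M>0$. By the equation and (1),
the fields $\eta_\eps*(w_n-\pa_xW_n)$ with $n>M$ are bounded in probability in
$W^{1,1}((-M,M);C^1([-M,M]))$. This space embeds compactly into $L^2((-M,M)^2)$. The
Gaussian fields $\eta_\eps*\pa_xW_n$ are tight in $C([-M,M]^2)$ by Kolmogorov's
criterion. Hence $\eta_\eps*w_n$ is tight in $L^2_\loc$, and by (2) so is $w_n$.

The squares of the elements of a compact subset of $L^2(\Gamma)$ are uniformly
integrable. Thus $w_n^2-g_n(w_n)\to0$ in $L^1_\loc$ in probability, and
$\scal{\Xi(w_n)-\pa_x\xi_n,\Phi}\to0$ in probability for every $\Phi\in C_c^\infty$.
The map $w\mapsto\scal{\Xi(w),\Phi}$ is continuous on $L^2_\loc$, and the covariance of
$\xi_n$ converges to that of $\xi$ because $\alpha$ is bounded and continuous. This
gives (i). Independence is preserved under joint convergence in law, which gives (ii).
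\end{proof}

The proof of tightness uses no condition on the sequence $L_n$. The argument is also
unchanged if the right-hand side of the equation is multiplied by $1_{\{t>0\}}$.

\begin{proof}[Proof of Theorem~\ref{t:cauchy}]
Let $g_n(r)=r^2/(1+r^2/n)$ and
\begin{equation}\label{e:zeta0}
 \zeta^0(t)=K_t*w_0+\int_0^t\pa_xe^{(t-s)A}\,dW(s)\quad(t>0),\qquad
 \zeta^0(t)=w_0\quad(t\le0).
\end{equation}
By Lemma~\ref{l:ker}, the kernel $\CK=1_{\{t>0\}}\pa_x^3K_t$ belongs to $L^1(\R^2)$.
Since $g_n$ is bounded and Lipschitz, the equation
\begin{equation}\label{e:wn}
 w_n=\zeta^0-\CK\star\bigl(1_{\{t>0\}}\,g_n(w_n)\bigr)
\end{equation}
has a unique solution with $w_n-\zeta^0$ bounded and continuous. It is obtained by
contraction on successive short time intervals, so it is adapted, and it is periodic
if $L<\infty$.

The function $g_n$ satisfies the assumptions of Theorem~\ref{t:path}. By
Lemma~\ref{l:gauss}, $[\zeta^0(t+\cdot,x+\cdot)]$ has Gaussian tails, uniformly in
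$t$, $x$ and $L$. Applying the theorem with the origin moved to $(t,x)$, we obtain
\begin{equation}\label{e:expn}
 \sup_{n,t,x}\E\exp\bigl(\|w_n\|_{t,x}^\kappa\bigr)\le C .
\end{equation}
In particular $\E\int_\Gamma w_n^2\le C$ for all unit squares $\Gamma$. So
\eqref{e:wn} gives
\[
 \E\|w_n-\eta_\eps*w_n\|_{L^1(\Gamma)}
 \le C\eps^{1/10}+C\|\CK-\eta_\eps*\CK\|_{L^1(\R^2)},
\]
which tends to $0$ with $\eps$. Interpolation with the $L^3$ bound in \eqref{e:expn}
yields hypothesis (2) of Lemma~\ref{l:comp}.

Any accumulation point $w$ therefore equals $w_0$ for $t<0$ and solves
$\pa_tw=1_{\{t>0\}}(Aw-\pa_x^3(w^2)+\pa_x\xi)$ on $\R^2$. Hence it is continuous in
$H^{-4}_\loc$, with $w(0)=w_0$. It satisfies \eqref{e:exp} by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(a)} and \textup{(b)}]
Take $w_0\equiv m$ in the preceding proof. The law of $w_n$ is then invariant under
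translations in $x$. Let $\sigma_n$ be uniform on $[n,2n]$ and independent of the
noise, and put $\tilde w_n(t)=w_n(t+\sigma_n)$. A time shift by $s$ changes the law of
$\tilde w_n$ by at most $|s|/n$ in total variation. The bounds just proved hold for
$\tilde w_n$. So Lemma~\ref{l:comp} provides an accumulation point $w$, which is a
stationary solution satisfying \eqref{e:exp}.

It remains to identify the tilt. Lemma~\ref{l:ker} gives
$\|\eta_R*\CK\|_{L^1(\R^2)}\le C\int_0^\infty\min(R^{-3},\ell_t^{-3})\,dt\le C/R$ for
$R\ge1$. By \eqref{e:mu}, the centred variable $\eta_R*\zeta^0-m$ has variance at most
$C\int|\hat\eta(Rk)|^2\,\mu_L(dk)\le C/R$. Hence \eqref{e:wn} implies
$\E\|\eta_R*\tilde w_n-m\|_{L^1(\Gamma)}\le CR^{-1/2}$ on unit squares. The same holds
for $w$, so $\bar m=m$. This proves (a).

By Proposition~\ref{p:gal}, every Galerkin solution satisfies $S\le C$ and
$\E\int_\Gamma|w(t,x+h)-w(t,x)|^2\le C|h|$ on unit squares. Thus (b) follows from
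Lemma~\ref{l:comp} with $g_n(r)=r^2$ and $e_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gauss}]
Use \eqref{e:weak} with $t=0$ and $\psi_r=K_{-r}*\phi$, and let $s\to-\infty$. The
spatial spectral measure of $w(s)-\bar m$ is finite, does not depend on $s$, and has no
atom at $0$. Hence $\scal{w(s),\psi_s}\to\bar m\int\phi$ in mean square, and
\begin{equation}\label{e:rep}
 \scal{w(0)-\bar m-\zeta(0),\phi}
 =\int_0^\infty\scal{w(-t)^2,\pa_x^3K_t*\phi}\,dt .
\end{equation}
Both sides are continuous maps from $\phi\in L^1(\R)$ to integrable random variables.
So we may take $\phi=1_{[0,x]}$, where we assume $x>0$ by stationarity.
Lemma~\ref{l:ker} then gives
\[
 \E|D(x)|\le CS\int_0^\infty\min(\ell_t^{-2},x\ell_t^{-3})\,dt\le CS\log(2+x).
\]

Now assume \eqref{e:exp}. By \eqref{e:rep}, $D(x)=(H_x\star w^2)(0,0)$ for a kernel
$H_x\in L^1(\R^2)$ whose space-time Fourier transform has modulus at most
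$2k^2/|\lambda(k)+i\omega|$. Let $H=1_{\{t>0\}}e^{-t}(1-\pa_x^2)K_t$. Since
$|1+\lambda+i\omega|\le(1+\lambda^{-1})|\lambda+i\omega|$ and $k^2/\lambda\le1/\nu$,
\[
 \frac{k^2}{|\lambda+i\omega|}\le\frac{k^2+1/\nu}{|1+\lambda+i\omega|}
 \le C|\hat H(\omega,k)| .
\]
Apply the spectral theorem to a space-time mollification of the stationary field
$w^2$, and remove the mollification by Jensen's inequality and Fatou's lemma. This gives
\[
 \E D(x)^2\le C\,\E\|H\star w^2\|_{L^2([0,1]^2)}^2 .
\]
By Young's inequality,
\[
 \|H\star w^2\|_{L^2([0,1]^2)}\le\sum_{j\in\Z^2}
 \|H\|_{L^{6/5}(j+[0,1]^2)}\,\|w\|^2_{L^3(-j+[-1,1]^2)} .
\]
The norms of $H$ in this sum are summable by Lemma~\ref{l:ker}. Indeed,
$\int|H(t,y)|^{6/5}dy\le Ct^{-13/20}$ for $t\le1$, and
$|H(t,y)|\le Ce^{-t/2}(1+|y|)^{-4}$ away from the origin. Minkowski's inequality and
\eqref{e:exp} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:EW}]
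The spectral measure of $\zeta(0)$ is $\alpha(k)^2\mu_L(dk)/(2\nu+2k^2)$. For
$L=\infty$, the Gaussian process $\int_0^x\zeta$ therefore has stationary increments
and variance asymptotic to $\alpha(0)^2|x|/(2\nu)$. Since $R^{-1/2}\E|D(Rx)|\to0$, the
first claim follows.

For the second, note that $\CW^2=(2L)^{-1}\int_0^L\E|u(x)-u(0)|^2\,dx$. By
Theorem~\ref{t:gauss} and the triangle inequality, $\CW$ differs by $O(1)$ from the
width of the linear solution. The square of the latter is
$\int(2\lambda)^{-1}d\mu_L=L/(24\nu)+O(1)$.
\end{proof}

\section{The stable case}\label{s:stable}

In this section $\nu>0$. The energy estimate tolerates two kinds of perturbation of the
slope: those that are small, and those that vary slowly. The first lemma removes
everything else from the linear solution.

\begin{lemma}\label{l:split}
Let $B\ge1$. Every continuous function $\zeta$ can be written as
$\zeta=a+b+\pa_x^2Y$, where $a=a^B$ and $Y=Y^B$ are convolutions of $\zeta$ with fixed
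smooth kernels supported in $[0,1]\times[-B^{11},B^{11}]$, so that the following holds.
If the $C^{1/10}$ norm of $\zeta$ on $[t-1,t]\times[x-B^{11},x+B^{11}]$ is at most $B$,
then at $(t,x)$
\begin{equation}\label{e:split}
 |a|\le B,\qquad |\pa_xa|+|b|\le CB^{-1/10},\qquad
 |\pa_tY|+\sum_{j=0}^4|\pa_x^jY|\le CB^{34}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps=B^{-11}$ and $\rho(t)=\eta_{\eps/2}(t-\eps/2)$. The function
$\eta_\eps-\eta_{1/\eps}$ is even and has integral zero. So it equals $\chi''$ for a
smooth $\chi$ supported in $[-1/\eps,1/\eps]$. We have $|\chi'|\le1$, and
$\|\chi^{(j)}\|_{L^1}\le C\eps^{-2}$ for $0\le j\le4$. Set
\[
 Y=(\rho\otimes\chi)\star\zeta,\qquad a=(\rho\otimes\eta_{1/\eps})\star\zeta,\qquad
 b=\zeta-(\rho\otimes\eta_\eps)\star\zeta .
\]
Then $|a|\le B$, $|\pa_xa|\le C\eps B$ and $|b|\le C\eps^{1/10}B$. The derivatives of
$Y$ in \eqref{e:split} are bounded by $C\eps^{-3}B$.
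\end{proof}

Let $w$ be as in Theorem~\ref{t:path}. Put $\theta=1/25$ and $T_R=R^{3/4}$. We call the
scale $R$ \emph{good} if
\begin{equation}\label{e:good}
 \int_{t-T_R}^t\int_{-R}^Rw^2\le R^{1+\theta}T_R
 \quad\text{and}\quad
 \int_{t-T_R}^t\int_{-R}^R|w|^3\le R^2T_R
 \qquad\text{for all }t\in[-R^2,0].
\end{equation}
The time windows are long enough to forget the initial energy, and short enough for the
energy to control the cubic term.

\begin{lemma}\label{l:step}
There is $R_0=R_0(\nu)$ with the following property. Let
$R\ge\max(R_0,[\zeta]^{1/\kappa})$, and suppose that $4^jR$ is good for every $j\ge1$.
Then $R$ is good, and $\|w\|_{0,0}\le CR$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\nu$. Fix $t_*\in[-R^2,0]$ and put
\[
 T=T_R,\qquad J=[t_*-2T,t_*],\qquad I=[-2R,2R].
\]
Write $\av$ for the average over $J\times I$, which is a subset of $\Lambda_{2R}$.
Since $T_{4R}\ge2T$ and $4R$ is good, $\av w^2\le CR^\theta$ and $\av|w|^3\le CR$.

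Apply Lemma~\ref{l:split} with $B=2R^{2\kappa}$. We have
$\|\zeta\|_{C^{1/10}(\Lambda_{4R})}\le B$. So, if $R_0$ is large, \eqref{e:split} holds
on $\Lambda_{2R}$. Note that $B^{68}\le CR^{3\theta/4}$, since $136\kappa<3\theta/4$.

Let $\phi(x)=\phi_1(x/R)^2$, where $\phi_1\in C_c^\infty((-2,2);[0,1])$ is fixed and
equals $1$ on $[-1,1]$. Define
\[
 v=q+\pa_xY-c(t),\qquad f=(\pa_t-A)Y,\qquad \gamma=1_{\{t>t_0\}}\,g(w),
\]
where $c(t)$ is chosen so that $\int\phi v\,dx=0$. Then $|\gamma|\le w^2$,
$|f|\le CB^{34}$ on $J\times I$, and
\begin{equation}\label{e:v}
 w=a+b+v_x,\qquad \pa_tv=Av-\gamma_{xx}+f_x-\dot c .
\end{equation}

\emph{Step 1: the size of $v$.} Let $q_1$ be the part of $q$ generated by the source
$\gamma1_{\Lambda_{4R}}$. As $4R$ is good, this source has $L^1$ norm at most
$CR^{1+\theta}T$ on any time interval of length $2T$. By Lemma~\ref{l:ker},
\[
 \int_J\|q_1(t)\|_{L^1(\R)}\,dt\le CR^{1+\theta}T\int_0^{16R^2}\ell_s^{-2}\,ds
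 \le CR^{1+\theta}T\log R .
\]
For the rest of $q$ we use $|\pa_x^3K_s(y)|\le C(\sqrt s+|y|)^{-4}$, and the bound
$\int_{\Lambda_{R'}}w^2\le C(R')^{3+\theta}$ for good $R'$. Summing over the sets
$\Lambda_{4^{j+1}R}\setminus\Lambda_{4^jR}$, we find on $\Lambda_{2R}$ that
\[
 |\pa_x(q-q_1)|\le C\sum_{j\ge1}(4^jR)^{\theta-1}\le CR^{\theta-1}.
\]
Hence $q-q_1+\pa_xY$ oscillates by at most $CR^\theta$ on $I$, at each time in $J$.
Moreover $\|v\|_{L^1(I)}\le C\|q+\pa_xY-c'\|_{L^1(I)}$ for every constant $c'$.
Together with \eqref{e:v}, this gives
\begin{equation}\label{e:av1}
 \av|v|\le CR^\theta\log R,\qquad \av v_x^2\le CR^\theta,\qquad \av|v_x|^3\le CR .
\end{equation}
At each time $v$ has a zero in $I$. The inequalities of Poincar\'e and Cauchy--Schwarz
therefore give
\begin{equation}\label{e:av2}
 \av|v|^3\le CR^4,\qquad
 \av v^2\le\bigl(\av|v|\cdot\av|v|^3\bigr)^{1/2}\le CR^{2+3\theta/4}.
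\end{equation}

\emph{Step 2: a starting time.} By \eqref{e:av1} and Chebyshev's inequality, there is
$t_1\in[t_*-2T,t_*-T]$ with
\[
 \|v(t_1)\|_{L^1(I)}\le CR^{1+\theta}\log R,\qquad
 \|v_x(t_1)\|_{L^2(I)}^2\le CR^{1+\theta}.
\]
On $I$ we have $\|v\|_{L^\infty}^2\le2\|v\|_{L^2}\|v_x\|_{L^2}$, hence
$\|v\|_{L^2}^3\le2\|v\|_{L^1}^2\|v_x\|_{L^2}$. Since $5(1+\theta)/3<7/4$,
\begin{equation}\label{e:start}
 \|v(t_1)\|_{L^2(I)}^2\le CR^{5(1+\theta)/3}(\log R)^{4/3}\le CRT .
\end{equation}

\emph{Step 3: the local energy.} The source $\gamma$ is bounded. Its restriction to a
large bounded interval generates a part of $q$ that lies in $L^2_tH^2_x$, by
Plancherel's theorem. The remainder of $q$ is smooth in $x$ near $I$. So
$v\in L^2(J;H^2(I))$ and $\pa_tv\in L^2(J;H^{-2}(I))$, and we may test \eqref{e:v} with
$\phi v$:
\[
 \frac12\frac d{dt}\int\phi v^2+\int\phi(v_{xx}^2+\nu v_x^2)
 =\int\Bigl(2\phi_{xx}v_x^2+\frac12(A\phi)v^2\Bigr)
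 -\int(\phi v)_xf-\int(\phi v)_{xx}\gamma .
\]
The last term vanishes for $t<t_0$. For $t>t_0$, put $G(r)=\int_0^rg$ and write
\begin{align*}
 \int(\phi v)_{xx}\,g(w)={}&\int(2\phi_xv_x+\phi_{xx}v)\,g(w)-\int\phi_x\,G(a+v_x)\\
 &-\int\phi\,a_x\,g(a+v_x)+\int\phi\,v_{xx}\bigl(g(w)-g(a+v_x)\bigr).
\end{align*}
Since $|g(r)|\le r^2$ and $|G(r)|\le|r|^3$, the first two terms are bounded by
\[
 C\int_I\bigl(B^3+R^{-1}|v_x|^3+R^{-4}|v|^3\bigr).
\]
Since $|g(w)-g(a+v_x)|\le2|b|(|a|+|b|+|v_x|)$, the last two are bounded by
\[
 CB^{-1/10}\int\phi\,(v_{xx}^2+v_x^2+B^2).
\]
For large $R_0$, the derivatives of $v$ in this expression are absorbed by the
dissipation. Young's inequality for the remaining terms gives
\[
 \frac d{dt}\int\phi v^2+\int\phi(v_{xx}^2+\nu v_x^2)
 \le C\int_I\bigl(B^{68}+R^{-2}v^2+R^{-1}|v_x|^3+R^{-4}|v|^3\bigr).
\]
We integrate from $t_1$ and use \eqref{e:av1}, \eqref{e:av2} and \eqref{e:start}:
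\begin{equation}\label{e:E}
 \mathcal E:=\sup_{t_*-T\le t\le t_*}\int_{-R}^Rv^2
 +\int_{t_*-T}^{t_*}\int_{-R}^R(v_{xx}^2+v_x^2)\le CR^{1+3\theta/4}T .
\end{equation}

\emph{Step 4: closing the induction.} On intervals of length at least $1$ we have
$\|v_x\|_{L^\infty}\le C\|v_x\|_{H^1}$ and
$\|v_x\|_{L^2}^2\le C\|v\|_{L^2}\|v_x\|_{H^1}$. The constants are universal, as one
sees by subdividing into intervals of length between $1$ and $2$. Hence
$\|v_x\|_{L^3}^3\le C\|v\|_{L^2}\|v_x\|_{H^1}^2$. Integrating over
$[t_*-T,t_*]\times[-R,R]$, we obtain
\begin{align*}
 \iint w^2&\le C\mathcal E+CRTB^2\le CR^{1+3\theta/4}T,\\
 \iint|w|^3&\le C\mathcal E^{3/2}+CRTB^3\le CR^{(21+9\theta)/8}.
\end{align*}
Since $R^2T=R^{22/8}$ and $9\theta<1$, both inequalities in \eqref{e:good} hold when
$R_0$ is large.

Finally, take $t_*=0$. Then $\|w\|_{L^3(\Lambda_1)}\le R$, and
$\|w(s)\|_{H^{-1}(-1,1)}\le C(\mathcal E^{1/2}+B)\le CR$ for $s\in[-1,0]$.
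\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:path}]
On $\Lambda_{2R}$ we have $|w|\le[\zeta](2R)^\kappa+\|\CK\|_{L^1}\sup|g|$. So all
sufficiently large scales are good, with a threshold that may depend on $g$. Put
$R_*=\max(R_0,[\zeta]^{1/\kappa})$. By Lemma~\ref{l:step} and downward induction on $j$,
every scale $4^jR_*$ with $j\ge0$ is good, and $\|w\|_{0,0}\le CR_*$.
\end{proof}

The local energy balance is not available for \eqref{e:gal}, because multiplication by
a cutoff does not commute with $\Pi_N$. For this equation we use the global balance,
and let $B$ vary in space and time.

\begin{proof}[Proof of Proposition~\ref{p:gal}]
Let $\zeta$ be the stationary linear solution. For $j\ge1$ put $B_j=2^j$ and
$r_j=B_j^{35}$. Let $U_j$ be the set of $p\in\R^2$ for which the $C^{1/10}$ norm of
$\zeta$ on $p+[-3r_j,3r_j]^2$ is at most $B_j$, and set
$\psi_j=(\eta_{r_j}\otimes\eta_{r_j})\star1_{U_j}$. On the support of $\psi_j$,
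\eqref{e:split} holds with $B=B_j$. By Lemma~\ref{l:gauss},
\begin{equation}\label{e:psi}
 \PP\bigl(\psi_j\not\equiv1\text{ on }[-1,1]^2\bigr)\le Cr_j^2e^{-cB_j^2}.
\end{equation}
Almost surely, on each compact set, $\psi_j\equiv1$ for all large $j$. For given $j_0$,
the functions
\[
 \pi_{j_0}=\prod_{i\ge j_0}\psi_i,\qquad
 \pi_j=(1-\psi_{j-1})\prod_{i\ge j}\psi_i\quad(j>j_0)
\]
thus form a smooth, locally finite partition of unity. The derivatives of $\pi_j$ of
orders one to four are bounded by $C/r_j$. Define
\[
 Y=\sum_j\pi_jY^{B_j},\qquad a=\sum_j\pi_ja^{B_j},\qquad
 b=\zeta-a-\pa_x^2Y,\qquad f=(\pa_t-A)Y .
\]
These fields are $L$-periodic and stationary. The terms in which a derivative falls on
$\pi_j$ are at most $CB_j^{34}/r_j=C/B_j$, so
$|a_x|+|b|\le C\sum_{j\ge j_0}B_j^{-1/10}$ everywhere. Given $\delta>0$, we fix $j_0$
so that this is at most $\delta$. By \eqref{e:split} and \eqref{e:psi}, the fields $a$,
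$f$, $\pa_x^2Y$ and $\pa_x^3Y$ have second moments bounded by $C(\delta)$.

Let $u_N$ solve \eqref{e:gal} for $t\ge0$, where $u_N(0)$ has law $\CQ_N$ and is
independent of $W$. Let $Z$ be the primitive of $\zeta$ with zero mean, and put
\[
 v=u_N-\Pi_N(Z-\pa_xY),\qquad a_N=\Pi_Na,\qquad b_N=\Pi_Nb .
\]
Then $\pa_xu_N=a_N+b_N+v_x$. With norms and integrals taken over $(0,L)$,
\[
 \frac12\frac d{dt}\|v\|^2+\|v_{xx}\|^2+\nu\|v_x\|^2
 =\int\pa_xa_N\,(a_N+v_x)^2-\int v_{xx}b_N(2a_N+2v_x+b_N)-\int v_xf .
\]
Fix $T>0$. Fourier series of H\"older functions converge uniformly. So the event
$\Omega_N$ on which $|\pa_xa_N|+|b_N|\le2\delta$ throughout $[0,T]\times\R$ has
probability tending to $1$. Choose $\delta=\delta(\nu)$ small. On $\Omega_N$, Young's
inequality gives
\[
 \int_0^T\bigl(\|v_{xx}\|^2+\nu\|v_x\|^2\bigr)dt
 \le\|v(0)\|^2+C\int_0^T\bigl(L+\|a\|^2+\|f\|^2\bigr)dt .
\]
Furthermore,
\[
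 F_h(u_N)\le\frac2L\bigl(\|v_x\|^2+\|v_{xx}\|^2\bigr)+2F_h(Z-\pa_xY),
\]
and $\E F_h(Z-\pa_xY)\le C$ by Lemma~\ref{l:gauss} and the moment bounds above. Since
$u_N$ is stationary and $r\mapsto\min(r,M)$ is concave and subadditive, for every $M>0$
\[
 \int\min(F_h,M)\,d\CQ_N\le C+\E\min\bigl(C\|v(0)\|^2/T,M\bigr)+M\,\PP(\Omega_N^c).
\]
The variables $\|v(0)\|$ are bounded in probability uniformly in $N$, because
$\{\CQ_N\}$ is tight. The functional $F_h$ is lower semicontinuous on $L^2(0,L)$. We
conclude by letting first $N$, then $T$, and then $M$ tend to infinity.
\end{proof}

\section{The unstable and the marginal case}\label{s:unstable}

In proving Theorem~\ref{t:main}(c) we may assume $S<\infty$. We consider finite scales
$R$ with $R_1\le R\le L/(8\pi)$, where $R_1=R_1(\nu)$ is large. For $L=\infty$ these
scales are unbounded, and the lower bounds on $S$ obtained below are then a
contradiction.

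\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(c)} for $\nu<0$]
Let $\chi$ be smooth and even, supported in $\{1/4\le|k|\le2\}$, and equal to $1$ on
$[1/2,1]$. Define
\[
 \hat\psi_t(k)=\chi(Rk)\exp\bigl(-t(|\nu|k^2-k^4)\bigr),\qquad t\ge0,
\]
so that $(\pa_t+A)\psi=0$. If $R^2\ge8/|\nu|$, then
$|\nu|k^2-k^4\ge|\nu|/(32R^2)$ on the support. After rescaling $k$ by $R$, we get
$\|\pa_x^j\psi_t\|_{L^1}\le CR^{-j}e^{-ct/R^2}$ for $0\le j\le3$. Taking $s=0$ and
$t\to\infty$ in \eqref{e:weak} yields
\[
 \CG-\scal{w(0),\psi_0}=\int_0^\infty\scal{w^2,\pa_x^3\psi_t}\,dt,\qquad
 \CG=\int_0^\infty\scal{\pa_x\psi_t,dW(t)} .
\]
The right-hand side of the first identity has first absolute moment at most $CS/R$.
The variable $\CG$ is centred Gaussian and independent of $w(0)$. By \eqref{e:mu},
\[
 \E\CG^2=\int\frac{\alpha(k)^2\chi(Rk)^2}{2(|\nu|-k^2)}\,\mu_L(dk)\ge\frac cR .
\]
Hence $cR^{-1/2}\le\E|\CG|\le\E|\CG-\scal{w(0),\psi_0}|\le CS/R$, that is,
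$S\ge c\sqrt R$.
\end{proof}

For $\nu=0$ a single scale gives only a bound of order one. The divergence comes from
adding up the contributions of all dyadic scales.

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(c)} for $\nu=0$]
For $\tau\in(0,1]$ and $\Psi\in C_c^\infty(\R^2)$, write
\begin{equation}\label{e:resc}
 \Psi^R(t,x)=\frac1{\tau R^4}\Psi\Bigl(\frac t{\tau R^3},\frac xR\Bigr).
\end{equation}
Let $\Phi=\eta\otimes\eta$. Testing \eqref{e:w} with $\tau R^3\Phi^R$ gives
\begin{equation}\label{e:GR}
 \CG_R:=\tau R^3\scal{\pa_x\xi,\Phi^R}
 =-\scal{w,(\pa_t\Phi)^R}+\frac\tau R\scal{w,(\pa_x^4\Phi)^R}
 -\tau\scal{w^2,(\pa_x^3\Phi)^R}.
\end{equation}
Since $\hat\eta\ge1/2$ on $[-1,1]$, \eqref{e:mu} shows that
\[
 \E\CG_R^2=\tau R^3\|\eta\|_{L^2}^2\int k^2\alpha(k)^2\hat\eta(Rk)^2\,\mu_L(dk)
 \ge c\tau .
\]
Let $\Sigma$ be the sum of $\CG_R^2$ over $n$ distinct powers of two in
$[R_1,L/(8\pi)]$. The $\CG_R$ are Gaussian, so $\E\Sigma^2\le3(\E\Sigma)^2$. By the
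Paley--Zygmund inequality, $\Sigma\ge c\tau n$ with probability at least $1/12$.

The three test functions on the right of \eqref{e:GR} have integral zero. By
Lemma~\ref{l:CZ}, for $C$ large enough, $\sqrt\Sigma\le C(\sqrt S+\tau S)$ with
probability greater than $11/12$. The two events intersect, so
\[
 \sqrt{\tau n}\le C(\sqrt S+\tau S).
\]
The choice $\tau=(1+S)^{-1/2}$ gives $1+S\ge cn^{2/3}$. For large finite $L$ we can
take $n\ge c\log L$, and for $L=\infty$ we can take any $n$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}. It remains to bound the width in the
marginal case. We use a regularization which is compatible with convex functionals of
the height.

\begin{proof}[Proof of Theorem~\ref{t:marg}]
\emph{Step 1: approximation.} Let $\beta_n$ be smooth, odd and non-decreasing, with
$\beta_n=0$ on $[-n,n]$ and $\beta_n'(r)=2r^2$ for $|r|\ge2n$. Let $W_n$ be $W$
restricted to $|k|\le n$. On the circle, consider
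\[
 du=\bigl(-u_{xxxx}-(w^2)_{xx}+\beta_n(w)_x\bigr)dt+dW_n,\qquad w=u_x,\qquad u(0)=0 .
\]
The noise is smooth in $x$, and both nonlinear terms are subcritical in $H^1$. By the
usual fixed point argument there is a unique local solution, smooth in $x$, which
exists as long as $\|w\|_{L^2}$ stays bounded. The drift of $\frac12\|w\|_{L^2}^2$ is
\[
 C_{n,L}-\int\bigl(w_{xx}^2+2ww_xw_{xx}+\beta_n'(w)w_x^2\bigr)
 \le C_{n,L}-\frac12\int w_{xx}^2+8n^2\int w_x^2 .
\]
This is at most $C_{n,L}(1+\|w\|_{L^2}^2)$, so the solution is global.

\emph{Step 2: a convex functional.} For $M\ge1$, let $F(0)=F'(0)=0$ and
$F''(r)=2+\arctan(r/M)$. Then
\[
 F\ge0,\qquad \frac13\le F''\le4,\qquad F'''(r)=\frac M{M^2+r^2},\qquad
 |F''''|\le F''' .
\]
We have $F'(u)_{xx}=F''(u)w_x+F'''(u)w^2$. Integrating the terms that contain $w^2w_x$
by parts gives
\[
 \int F'(u)_{xx}\,(w_x+w^2)
 =\int F''(u)w_x^2+\int\Bigl(\frac23F'''(u)-\frac13F''''(u)\Bigr)w^4 .
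\]
The It\^o correction for $\int_0^LF(u)$ is at most $2L\int\alpha^2d\mu_L$. This is at
most $CL$, by \eqref{e:mu} and the decay of $\alpha$. It\^o's formula and a localization
therefore give
\begin{equation}\label{e:ent}
 \E\int_0^t\int_0^L\Bigl(w_x^2+w\beta_n(w)+\frac{Mw^4}{M^2+u^2}\Bigr)\le CLt,
\end{equation}
uniformly in $n$ and $M\ge1$.

Extend $w$ by zero to negative times and shift it by an independent time, uniform on
$[n,2n]$, as in Section~\ref{s:proof}. Since $w$ has zero mean and
$|\beta_n(w)|\le w\beta_n(w)/n$, \eqref{e:ent} verifies the hypotheses of
Lemma~\ref{l:comp} with $e_n=\beta_n(w)$. Any accumulation point is a stationary
solution of tilt $0$, with $S$ and $\CW$ finite. By Fatou's lemma it satisfies
\[
 \frac1L\,\E\int_0^L\frac{Mw^4}{M^2+u^2}\le C\qquad\text{for all }M\ge1 .
\]

\emph{Step 3: the upper bounds.} Take $M=\max(1,\CW)$. The inequalities of
Cauchy--Schwarz and Poincar\'e give
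\begin{equation}\label{e:SM}
 S^2\le C\,\frac{M^2+\CW^2}M\le CM,\qquad \CW^2\le L^2S .
\end{equation}
Hence $M\le CL^{4/3}$ and $S\le CL^{2/3}$.

\emph{Step 4: the lower bound.} Let $k=2\pi/L$ and
$X(t)=\sqrt2L^{-1}\int_0^Lu(t,x)\cos(kx)\,dx$. Then $\E|X(t)|\le\CW$. The drift of $X$
has first absolute moment at most $d=k^4\CW+\sqrt2k^2S$. Its martingale part is a
Brownian motion of variance $\alpha(k)^2/L$. Therefore
\[
 c\sqrt{t/L}\le2\CW+td\qquad\text{for all }t>0 .
\]
Optimizing in $t$ gives $c/L\le\CW d\le C(\CW^2L^{-4}+\CW SL^{-2})$. By Step~3,
$\CW^2L^{-4}\le CL^{-4/3}$, so $\CW S\ge cL$ for large $L$. With \eqref{e:SM} this
yields $M^{3/2}\ge cL$, and thus $\CW\ge cL^{2/3}$.
\end{proof}

\section{Technical estimates}\label{s:tech}

We finish with the bounds on the kernel, on the linear solution and on the square
function that were used above.

\begin{lemma}\label{l:ker}
Let $\nu>0$ and $\ell_t=\max(t^{1/4},t^{1/2})$. For $0\le j\le3$ and $t>0$,
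\[
 |\pa_x^jK_t(x)|\le C\ell_t^{-1-j}(1+|x|/\ell_t)^{-4},\qquad
 \|\pa_x^jK_t\|_{L^1}\le C\ell_t^{-j}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $\ell_tK_t(\ell_t\,\cdot)$ equals
$\exp(-k^4-\nu\sqrt t\,k^2)$ for $t\le1$, and $\exp(-k^4/t-\nu k^2)$ for $t\ge1$. These
functions form a bounded subset of the Schwartz space.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $\nu>0$, and let $\zeta$ be either the stationary linear solution or the process
\eqref{e:zeta0}. Then $\E|\zeta(t,x+h)-\zeta(t,x)|^2\le C|h|$. For every $r>0$, every
$(t,x)$, and every rectangle $\Gamma$ with sides of length at least $1$,
\[
 \PP\bigl(\|\zeta\|_{C^{1/10}(\Gamma)}>r\bigr)\le C|\Gamma|e^{-cr^2},\qquad
 \PP\bigl([\zeta(t+\cdot,x+\cdot)]>r\bigr)\le Ce^{-cr^2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:ker}, $K_t*w_0$ is bounded in $C^{1/2}(\R)$ and
$|K_t*w_0-K_s*w_0|\le C\ell_{|t-s|}^{1/2}$. So we may assume $w_0=0$. The It\^o isometry
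and \eqref{e:mu} give
\begin{align*}
 \E\zeta(t,x)^2&\le C\int\frac{\mu_L(dk)}{\nu+k^2}\le C,\\
 \E|\zeta(t,x+h)-\zeta(t,x)|^2&\le C\int\min(h^2,k^{-2})\,\mu_L(dk)\le C|h|,\\
 \E|\zeta(t,x)-\zeta(s,x)|^2&\le C\int k^2\min\bigl(|t-s|,\lambda(k)^{-1}\bigr)\,\mu_L(dk)\\
 &\le C\int\min\bigl(|t-s|^{1/2},k^{-2}\bigr)\,\mu_L(dk)\le C|t-s|^{1/4}.
\end{align*}
Since $\zeta$ is Gaussian and $1/10<1/8$, Kolmogorov's criterion bounds the mean of its
$C^{1/10}$ norm on squares of side $2$, uniformly in the square and in $L$. By
Fernique's theorem these norms have uniform Gaussian tails.

The first tail bound follows by covering $\Gamma$ with overlapping squares. For the
second, apply the first to the translates of $\Lambda_{2^j}$. For $r\ge1$ this gives the
bound $C\sum_{j\ge0}8^j\exp(-cr^24^{\kappa j})\le Ce^{-cr^2}$.
\end{proof}

\begin{lemma}\label{l:CZ}
Let $\Psi\in C_c^\infty(\R^2)$ have integral zero, and define $\Psi^R$ by
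\eqref{e:resc}. Let $f$ be a locally integrable random field on $\R^2$ with translation
invariant law. For every finite set $\mathcal R$ of powers of two and every $r>0$,
\[
 \PP\Bigl(\sum_{R\in\mathcal R}\scal{f,\Psi^R}^2>r^2\Bigr)
 \le\frac Cr\,\E\int_{[0,1]^2}|f|,
\]
where $C$ depends only on $\Psi$.
\end{lemma}

\begin{proof}
Rescaling time, we may assume $\tau=1$. Equip $\R^2$ with the metric given by
$|(t,x)|_*=|t|^{1/3}+|x|$, for which Lebesgue measure is doubling. We use the
Calder\'on--Zygmund theorem \cite[Ch.~I, \S\S5--6]{St}: a convolution operator with
values in a Hilbert space that is bounded on $L^2$, and whose kernel satisfies
H\"ormander's condition, is of weak type $(1,1)$, with a constant depending only on
these two bounds.

Consider the $\ell^2$-valued operator
$\mathcal Tf(p)=(\scal{f(p+\cdot),\Psi^R})_{R\in\mathcal R}$. The space-time Fourier
transform of $\Psi$ vanishes at the origin and decays rapidly. So
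$\sum_R|\hat\Psi(R^3\omega,Rk)|^2\le C$, and $\mathcal T$ is bounded on $L^2$.
H\"ormander's condition follows from
\[
 \sum_R\int_{|p|_*>2|p'|_*}|\Psi^R(p-p')-\Psi^R(p)|\,dp
 \le C\sum_{R\ge c|p'|_*}\frac{|p'|_*}R\le C .
\]
Thus $|\{|\mathcal Tf|>r\}|\le Cr^{-1}\|f\|_{L^1}$ for $f\in L^1(\R^2)$, uniformly in
$\mathcal R$.

Choose $M_0$ so that all $\Psi^R$ with $R\in\mathcal R$ are supported in
$[-M_0,M_0]^2$. Apply the last inequality to the random field restricted to
$[-M-M_0,M+M_0]^2$, and take expectations. By translation invariance,
\[
 (2M)^2\,\PP\bigl(|\mathcal Tf(0)|>r\bigr)\le\frac Cr\,(2M+2M_0)^2\,\E\int_{[0,1]^2}|f| .
\]
The claim follows as $M\to\infty$.
\end{proof}

\end{document}
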